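\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\pp}{\varphi}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{A Bochner type theorem without invariance for $GL(\infty,\R)/O(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bochner type theorem for kernels of positive type on the symmetric space $GL(\infty,\R)/O(\infty)$ which are not assumed to be invariant. Every bounded uniformly continuous kernel of positive type has a limit of translates which is the integral of explicit determinants against a positive measure. This gives a bijection between these measures and the minimal orbit closures of kernels, with an inversion formula. The determinants form a strictly larger family than the spherical functions. The proof rests on a classification of the spreadable functions of positive type on the infinite unitriangular group.
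\end{abstract}

\maketitle

\section{Introduction}

A $K$-biinvariant function of positive type on a group $G$ is the same thing as an invariant kernel of positive type on $G/K$. Theorems of Bochner type describe these kernels as mixtures of spherical functions, and say nothing about the other kernels. In infinite dimension one can hope for more, as Dvoretzky's theorem suggests: an arbitrary kernel might take a rigid form on well chosen translates of each compact set.

The invariant theory is well understood. G.~Olshanski developed spherical analysis on inductive limits of Gelfand pairs (cf. \cite{Ols}), and M.~Rabaoui proved the Bochner theorem for all of them (cf. \cite{Ra1}). The spherical functions of $GL(\infty,\C)$ were found by N.~Nessonov (cf. \cite{Nes}, and \cite{Ols}, \cite{Pic} for other classical pairs). Rabaoui deduced that the continuous biinvariant functions of negative type on $SL(\infty,\C)$ are bounded (cf. \cite{Ra2}). For the Hilbert sphere and for Hilbert space, the fixed point theorems of M.~Gromov and V.~Milman and of V.~Pestov (cf. \cite{GM}, \cite{Pes}) show that every bounded uniformly continuous kernel has an invariant limit of translates. In those cases the invariant theory is enough.

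We treat the cone $X$ of positive operators, which is the completion of $GL(\infty,\R)/O(\infty)$. Here the invariant theory is not enough, and we determine exactly what must be added to it. Let $\Omega$ be the set of the functions of a unipotent operator $u$ given by
\begin{equation}\label{omega}
\omega(u)=\det\Big(1+AA^*\otimes T-\ii\,(A\otimes S+A^*\otimes S^*)\Big)^{-1/2},\qquad A=2(u-1)(u+1)^{-1},
\end{equation}
where $S$ and $T$ are real matrices of some size $r\times r$, $r\geq0$, with
\begin{equation}\label{cond}
T=T^*,\qquad T\geq \tfrac14+\tfrac{\ii}{2}(S-S^*).
\end{equation}
A group of unipotent Volterra operators has a dense orbit in $X$, so each $\omega$ defines a kernel $\Phi_\omega$ on $X$. Our main result, Theorem \ref{main}, states that every bounded uniformly continuous kernel $\Phi$ of positive type on $X$ has translates such that
$$\Phi(g_m\cdot x,\,g_m\cdot y)\longrightarrow\int_\Omega\Phi_\omega(x,y)\,\mu(d\omega),$$
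and that the measures $\mu$ parametrise the minimal orbit closures bijectively. The spherical functions correspond to $T=\frac14$. The other kernels $\Phi_\omega$ cannot be made invariant by translating or by averaging. We know of no earlier classification of this kind for a noncompact pair of infinite rank.

Two consequences involve no invariance assumption. A $1$-Lipschitz map from $X$ to a Hilbert space sends some translate of any compact set, however large, into a ball of radius $2\sqrt2+\ee$, and $2\sqrt2$ is optimal. The exponent of decay of a normalised kernel, when it exists, is an integer.

Section 2 introduces the Volterra group and the kernels $\Phi_\omega$. In section 3 we classify the spreadable functions of positive type on the infinite unitriangular group (Theorem \ref{spread}). Section 4 contains the existence of $\mu$, the inversion formula, the main theorem and its two consequences. Section 5 discusses the scope of the result.

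Several ideas are borrowed. Triangular factorisation along a continuous chain is due to I.~Gohberg and M.~Krein (cf. \cite{GK}). The degeneration of conjugates of $SO(n)$ to the unitriangular group is classical (cf. \cite{GJT}), and spreadability is obtained as in the spreading models of A.~Brunel and L.~Sucheston. The use of rank together with the Stone--von Neumann theorem follows R.~Howe (cf. \cite{How}). Gaussian models for representations of $GL(\infty)$ appear in \cite{Nes} and \cite{Ols}.

\section{Definitions and results for kernels of positive type}

Let $H=L^2([0,1],\R)$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Let $G$ be the group of invertible operators $g$ on $H$ with $\|g-1\|_2<\infty$, and $K$ its subgroup of orthogonal operators. The space $X=G/K$ is the set of positive elements of $G$, with the action $g\cdot x=gxg^*$ and the base point $o=1$. Its Riemannian distance
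$$d(x,y)=\|\log(y^{-1/2}xy^{-1/2})\|_2$$
is $G$-invariant and defines the Hilbert--Schmidt topology (cf. \cite{Lar}).

Fix an orthonormal basis $(e_i)_{i\geq1}$ of $H$. It embeds in $G$ the groups $GL(n,\R)$, $SO(n)$, and the group $N(n)$ of upper unitriangular matrices. Their unions are written $GL(\infty,\R)$, $SO(\infty)$, $N(\infty)$, and the first one is dense in $G$. We write $E_{ij}$ for the matrix units and $\gamma_{ij}(t)=1+tE_{ij}$. Any two finite orthonormal families of the same length are related by an element of $K$.

\begin{defi}
$\PP$ is the cone of bounded uniformly continuous kernels $\Phi:X\times X\to\C$ of positive type, that is, with $\sum c_a\overline{c_b}\,\Phi(x_a,x_b)\geq0$ for all finite families. The \emph{translates} of $\Phi$ are the kernels $\Phi^g(x,y)=\Phi(g\cdot x,g\cdot y)$, $g\in G$. Their closure for pointwise convergence is the \emph{orbit closure} $\OO(\Phi)$. It is \emph{minimal} if it contains no smaller orbit closure.
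\end{defi}

The kernels in the closed convex hull of $\OO(\Phi)$ have a common bound and a common modulus of continuity. Hence this hull is a compact metrisable subset of $\PP$, convergence in it is uniform on compact sets, and $G$ acts on it jointly continuously.

\begin{defi}
The \emph{Volterra group} $V$ is the set of operators $u$ such that $u-1$ has finite rank and, for some subdivision of $[0,1]$ into consecutive intervals with corresponding projections $Q_1,\dots,Q_m$, one has $Q_i(u-1)Q_j=0$ for all $i\geq j$.
\end{defi}

The condition persists when the subdivision is refined, so $V$ is a group. It preserves each subspace $H_t=L^2([0,t])$. Every finite subset of $V$ is conjugate under $K$ to a subset of some $N(n)$. To see this, take a finite dimensional subspace $L$, stable under the $Q_j$, which contains the ranges of the operators $u-1$ and $u^*-1$, and list orthonormal bases of $Q_1L,\dots,Q_mL$ in this order. Conversely, $N(n)$ is conjugate under $K$ to a subgroup of $V$. Since $V\cap K=\{1\}$, the map $u\mapsto u\cdot o$ is injective on $V$.

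\begin{lem}\label{dense}
The orbit $V\cdot o$ is dense in $X$. Consequently every $g\in G$ can be written $g=w\kappa p$, with $w\in V$, $\kappa\in K$ and $\|p-1\|_2$ arbitrarily small.
\end{lem}

\begin{proof}
It is enough to approximate $x=1+b$ with $b$ of finite rank. Let $P$ be the projection onto the range of $b$. Given a subdivision, the block Cholesky factorisation in the finite dimensional space $\bigoplus_jQ_jPH$ gives $x=uDu^*$, with $u\in V$ and $D$ block diagonal. The blocks of $D$ are Schur complements. With $Q_j'=\sum_{i>j}Q_i$,
$$Q_j(D-1)Q_j=Q_jP\big(b-bQ_j'(Q_j'xQ_j')^{-1}Q_j'b\big)PQ_j .$$
The middle factor has norm at most $c=\|b\|+\|b\|^2\|x^{-1}\|$. Therefore
$$\|D-1\|_2^2\leq c^2\sum_j\|Q_jP\|_2^4\leq c^2\,\rk (P)\,\max_j\|Q_jP\|_2^2 .$$
This tends to $0$ with the mesh, because $\|Q_jP\|_2^2$ is the integral of a fixed integrable function over the $j$-th interval. So $d(x,u\cdot o)=\|\log D\|_2\to0$.

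For the second assertion, choose $w\cdot o$ close to $g\cdot o$, and take the polar decomposition $w^{-1}g=\kappa p$.
\end{proof}

\begin{lem}\label{small}
If $u\in V$ and $\delta=d(u\cdot o,o)$, then $\|u-1\|_2\leq e^{\delta}-1$.
\end{lem}

\begin{proof}
After conjugation, $u\in N(n)$. Write $(uu^*)^t=b_tb_t^*$ with $b_t$ upper triangular with positive diagonal, so that $b_0=1$ and $b_1=u$. The matrix $B_t=b_t^{-1}\dot b_t$ is triangular, and $B_t+B_t^*$ is orthogonally conjugate to $\log(uu^*)$. Hence $\|B_t\|_2\leq\|B_t+B_t^*\|_2=\delta$, and $\|\dot b_t\|_2\leq\delta(1+\|b_t-1\|_2)$. We conclude by Gronwall's lemma.
\end{proof}

A \emph{state with $r$ modes} is a positive operator $\rho$ of trace $1$ on $L^2(\R^r)$. Let $\mathcal S$ be the set of all states, for $r\geq0$, with the Borel structure of the trace norm. We write $q$ for the position and $p=-\ii\nabla$ for the momentum. Their laws in a state are absolutely continuous. A state is determined by its characteristic function $\chi(z)=\tr(\rho\,e^{\ii(z_1\cdot q+z_2\cdot p)})$, $z=(z_1,z_2)\in\R^{2r}$.

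We identify $L^2(\R^r)^{\otimes n}$ with $L^2$ of the space of $n\times r$ matrices $q$, with rows $q_1,\dots,q_n$. For $g\in GL(n,\R)$, put
$$W(g)f(q)=|\det g|^{r/2}f(g^*q),\qquad \psi_\rho(g)=\tr\big(\rho^{\otimes n}W(g)\big).$$
Then $W$ is a unitary representation, and
\begin{equation}\label{weil}
W(\gamma_{ij}(t))=e^{\ii t\,q_i\cdot p_j}.
\end{equation}
The value $\psi_\rho(g)$ does not depend on $n$, so $\psi_\rho$ is a function of positive type on $GL(\infty,\R)$. It is invariant under conjugation by permutation matrices. It is unchanged when $\rho$ is transformed by a linear change of variables in $\R^r$, since such a change commutes with $W$.

\begin{defi}
$\Omega$ is the set of functions \eqref{omega}, with $S,T$ as in \eqref{cond}, defined on the unipotent operators $u$ with $u-1$ of finite rank. The square root is the product of the principal roots of the eigenvalues, and $r=0$ gives $\omega=1$. We give $\Omega$ the $\sigma$-algebra generated by the evaluations. The subset of functions obtained with $T=\frac14$ is denoted by $\Omega_0$.
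\end{defi}

Each $\omega$ is invariant under conjugation by $K$, and satisfies $\omega(u\oplus v)=\omega(u)\omega(v)$. Condition \eqref{cond} implies $T\geq\frac14$. With $R=T+SS^*$, a Schur complement gives
\begin{equation}\label{root}
\omega(\gamma_{12}(s))=\det(1+s^2R)^{-1/2}\leq(1+s^2/4)^{-r/2}.
\end{equation}
In particular $r$ is a measurable function of $\omega$.

\begin{pro}\label{gauss}
The restrictions to $N(\infty)$ of the elements of $\Omega$ are exactly the restrictions of the functions $\psi_\rho$, with $\rho$ a centred Gaussian state.
\end{pro}

\begin{proof}
After a linear change of variables, the covariance matrix of $(q,p)$ in a centred Gaussian state has the form $\left(\begin{smallmatrix}1&S^*\\ S&T+SS^*\end{smallmatrix}\right)$. Such a state exists if and only if the uncertainty relation
$$\begin{pmatrix}1&S^*+\frac\ii2\\ S-\frac\ii2&T+SS^*\end{pmatrix}\geq0$$
holds (\cite{Hol}, Chapter V). This is \eqref{cond}. The integral kernel of the state is
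$$\rho(q,q')=(2\pi)^{-r/2}\exp\big(-\tfrac12|m|^2-\tfrac12\langle Tv,v\rangle+\ii\langle Sm,v\rangle\big),\qquad m=\tfrac12(q+q'),\quad v=q-q'.$$
For $u\in N(n)$ we have $\psi_\rho(u)=\int\rho^{\otimes n}(u^*q,q)\,dq$. The substitution $m=\frac12(u^*+1)q$ has Jacobian $1$ and gives $v=A^*m$. The resulting Gaussian integral is \eqref{omega}.
\end{proof}

\begin{pro}\label{kernels}
Let $\mu$ be a bounded positive measure on $\Omega$, and put $\pp_\mu(u)=\int_\Omega\omega(u)\,\mu(d\omega)$.

{\rm(i)} There is a unique $\Phi_\mu\in\PP$ such that $\Phi_\mu(u\cdot o,v\cdot o)=\pp_\mu(v^{-1}u)$ for $u,v\in V$. It is $V$-invariant.

{\rm(ii)} The restriction of $\pp_\mu$ to $N(\infty)$ determines $\mu$.
\end{pro}

\begin{proof}
(i) By Proposition \ref{gauss}, $\pp_\mu$ is of positive type on each $N(n)$, hence on $V$. Consider a sequence of elements $u\in V$ with $d(u\cdot o,o)\to0$. By Lemma \ref{small}, $\|A\|_2\to0$. Write the operator in \eqref{omega} as $1+D$. Then $\|D\|_2\to0$, and $\tr D=\|A\|_2^2\tr T\to0$ because $\tr A=0$. Since $\log\det(1+D)=\tr D+O(\|D\|_2^2)$, we get $\omega(u)\to1$. By dominated convergence, $\pp_\mu(u)\to\pp_\mu(1)$. The Cauchy--Schwarz inequality now shows that the kernel is uniformly continuous on $V\cdot o\times V\cdot o$. It extends to $X\times X$ by Lemma \ref{dense}.

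(ii) The evaluations at points of $N(\infty)$ are bounded and generate the $\sigma$-algebra. They include the constant $1$. They are stable under products and under complex conjugation, since $\omega(u)\omega(v)=\omega(u\oplus v)$ and $\overline{\omega(u)}=\omega(u^{-1})$. The monotone class theorem applies.
\end{proof}

We write $\Phi_\omega$ for the kernel of the Dirac mass at $\omega$. By dominated convergence, $\Phi_\mu=\int_\Omega\Phi_\omega\,\mu(d\omega)$ on $X\times X$.

\begin{pro}\label{invariant}
The kernel $\Phi_\mu$ is $G$-invariant if and only if $\mu$ is carried by $\Omega_0$.
\end{pro}

\begin{proof}
If $T=\frac14$, then \eqref{cond} forces $S=S^*$. Let $s_1,\dots,s_r$ be the eigenvalues of $S$. The Gaussian state is the projection onto $f(q)=(2\pi)^{-r/4}\exp(-\frac14|q|^2+\frac\ii2\langle Sq,q\rangle)$, and $f^{\otimes n}$ is fixed by $W(O(n))$. If $e^{\lambda_l}$ are the singular values of $u$, then $\sum\lambda_l=0$, and one dimensional Gaussian integrals give
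\begin{equation}\label{sph}
\omega(u)=\prod_{j=1}^r\prod_l e^{-\ii s_j\lambda_l}\,(\cosh\lambda_l-2\ii s_j\sinh\lambda_l)^{-1/2}.
\end{equation}
Each factor is $1+O(\lambda_l^2)$. Taking for $e^{2\lambda_l}$ the eigenvalues of $y^{-1}x$, the right side therefore defines a continuous invariant kernel on $X$. By density it is $\Phi_\omega$.

Conversely, suppose that $\Phi_\mu$ is invariant. Then $\pp_\mu(u)$ depends only on the singular values of $u$. If $u$ and $v$ have the same singular values,
$$\int_\Omega|\omega(u)-\omega(v)|^2\mu(d\omega)=\pp_\mu(u\oplus u^{-1})-\pp_\mu(u\oplus v^{-1})-\pp_\mu(v\oplus u^{-1})+\pp_\mu(v\oplus v^{-1})=0 .$$
Take $A=s(E_{12}+E_{23})$, which corresponds to $u_s=1+A+\frac12A^2$. Conjugation by $\diag(1,-1,1)$ inverts $u_s$, so its singular values have the form $\sigma,1,\sigma^{-1}$. Comparing Hilbert--Schmidt norms, they are those of $v_s=\gamma_{12}\big((2s^2+s^4/4)^{1/2}\big)$. So almost every $\omega$ satisfies $\omega(u_s)=\omega(v_s)$ for all rational $s$.

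We show that these identities characterise $\Omega_0$. Two Schur complements give
\begin{align*}
-2\log\omega(u_s)&=\log\det(1+s^2R)+\log\det\big(1+s^2T+s^2S(1+s^2R)^{-1}S^*\big)\\
&=2s^2\tr R-s^4\big(\tr R^2+\tr (RS^*S)\big)+O(s^6),
\end{align*}
while \eqref{root} gives
$$-2\log\omega(v_s)=2s^2\tr R+s^4\big(\tfrac14\tr R-2\tr R^2\big)+O(s^6).$$
With $R_0=R-\frac14$, the equality of the terms in $s^4$ reads
$$\tfrac14\tr\big(T-\tfrac14\big)+\tr \big(R_0(R_0-S^*S)\big)=0 .$$
Since $R_0\geq SS^*$, we have $\|R_0\|_2\geq\|S^*S\|_2$, so the second term is nonnegative. As $T\geq\frac14$, it follows that $T=\frac14$.
\end{proof}

\section{Spreadable functions of positive type on the unitriangular group}

For $u\in N(n)$ and $i_1<\dots<i_n$, let $u[i_1,\dots,i_n]$ be the copy of $u$ placed in the rows and columns $i_1,\dots,i_n$ of the identity matrix.

\begin{defi}
A function $\pp$ on $N(\infty)$ is \emph{spreadable} if it is continuous on each $N(n)$ and $\pp(u[i_1,\dots,i_n])=\pp(u)$ for all $u\in N(n)$ and all $i_1<\dots<i_n$.
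\end{defi}

We will use three known theorems.

\smallskip
\noindent\textbf{Ryll-Nardzewski's theorem} (\cite{Kal}, Theorem 1.1). \emph{If all the subsequences of a random sequence in a standard Borel space have the same law, then the sequence is exchangeable. Its terms are then conditionally independent with common law $\nu$, given a random probability measure $\nu$.}

\smallskip
\noindent\textbf{Hudson--Moody theorem} (\cite{HM}). \emph{Let $\rho_n$, $n\geq1$, be permutation invariant states on $L^2(\R^r)^{\otimes n}$ which are compatible under partial traces. Then $\rho_n=\int\rho^{\otimes n}\,m(d\rho)$ for a probability measure $m$ on the states with $r$ modes.}

\smallskip
\noindent\textbf{Cushen--Hudson theorem} (\cite{CH}; \cite{BDLR}, Theorems 3 and 5). \emph{Let $\chi$ be the characteristic function of a state in which $q$ and $p$ are centred and have finite second moments. Then the states with characteristic functions $\chi(z/\sqrt l)^l$ converge in trace norm, as $l\to\infty$, to a centred Gaussian state.}

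\smallskip
The first lemma is a variant of V.~Sudakov's theorem on quasi-invariant measures. Its proof uses A.~Grothendieck's argument on subspaces of $L^\infty$. We write $\nu_z$ for the translate of a measure $\nu$ by $z$, and $\|\cdot\|$ for the total variation norm.

\begin{lem}\label{sudakov}
Let $\nu$ be a probability measure on $\R^J$, with $J$ countable. Suppose that there are real numbers $s_n\neq0$ such that $\|\nu_{s_nz}-\nu\|\to0$ for $\nu$-almost every $z$. Then $\nu$ is carried by a finite dimensional subspace.
\end{lem}

\begin{proof}
Choose $s=s_n$ and a compact set $D$ with $\nu(D)>0.9$, such that $\|\nu_{sz}-\nu\|<0.1$ for all $z\in D$. Let $\ell$ be a continuous linear form with $\int_D\ell^2\,d\nu\leq1$. The set $B=\{|\ell|\leq4\}$ has measure greater than $0.8$. For $z\in D$, the set $B-sz$ has measure greater than $0.7$. The two sets meet, so $|s\,\ell(z)|\leq8$. By homogeneity,
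$$\sup_D|\ell|\leq 8|s|^{-1}\,\|\ell\|_{L^2(D,\nu)}$$
for all continuous linear forms $\ell$. If $\ell_1,\dots,\ell_k$ are orthonormal in $L^2(D,\nu)$, this gives $\sum_a\ell_a^2\leq64/s^2$ on $D$, and by integration $k\leq64/s^2$. Hence $D$ spans a finite dimensional subspace $L$.

For almost every $z$ and for $n$ large, both $L$ and $L-s_nz$ have measure greater than $\frac12$. They meet, so $z\in L$.
\end{proof}

Let $\pp$ be a spreadable function of positive type with $\pp(1)=1$. It defines a function of positive type on the group $N(\Q)$ of upper unitriangular matrices indexed by $\Q$ with finitely many nonzero entries off the diagonal. Let $(\pi,\HH,\xi)$ be its G.N.S. triplet. The increasing bijections of $\Q$ act on $\HH$ by unitary operators which fix $\xi$ and relabel the indices.

Define selfadjoint operators by $\pi(\gamma_{ij}(t))=e^{\ii tY_{ij}}$, for $i<j$. If $I,J\subset\Q$ and $I$ lies to the left of $J$, the entries of $Y_{IJ}=(Y_{ij})_{i\in I,j\in J}$ commute. They have a joint spectral measure on $\R^{I\times J}$, so each unit vector makes $Y_{IJ}$ a random matrix. Put
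$$I_-=\Q\cap(-\infty,0),\qquad I_0=\Q\cap(0,1),\qquad I_+=\Q\cap(1,\infty),\qquad Z=Y_{I_-I_+}.$$
For an irrational $c\in(0,1)$, let $Y^c=(Y_{ij})_{i<c<j}$. It contains $Z$ as a submatrix.

\begin{lem}\label{rank}
The spectral projection of the event $\{\rk Y^c=\rk Z<\infty\}$ is the identity of $\HH$.
\end{lem}

\begin{proof}
Let $u\in N(\Q)$ have diagonal blocks $u_1,u_2$ with respect to the cut $c$. If $B$ is finitely supported in $\{i<c<j\}$, then $u(1+B)u^{-1}=1+u_1Bu_2^{-1}$. Therefore
\begin{equation}\label{conj}
\pi(u)\,Y^c\,\pi(u)^{-1}=u_1^*\,Y^c\,(u_2^*)^{-1}.
\end{equation}
This transformation adds multiples of earlier rows to later rows, and multiples of later columns to earlier columns. It preserves the rank of $Y^c$. It also preserves the rank of $Z$, because $I_-$ is an initial segment and $I_+$ a final segment. So the projection in the statement commutes with $\pi$. Since $\xi$ is cyclic, it is enough to show that the event has probability $1$ for $\xi$.

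For $\xi$, all increasing tuples of a given length of rows $y_i$ of $Z$ have the same law. By Ryll-Nardzewski's theorem the rows are exchangeable, and conditionally independent with a random law $\nu$. Fix $h<i$ in $I_-$. By the law of large numbers, $\nu$ is a function of the rows other than $y_h$ and $y_i$. By \eqref{conj}, replacing $\xi$ by $\pi(\gamma_{hi}(-s))\xi$ transforms the law of $Z$ by $y_i\mapsto y_i+sy_h$. Comparing the two laws of $(\nu,y_h,y_i)$, we obtain
$$\E\int\|\nu_{sz}-\nu\|\,\nu(dz)\leq2\,\|\pi(\gamma_{hi}(-s))\xi-\xi\|\longrightarrow0\qquad(s\to0).$$
Along a sequence $s_n$ for which the right side is summable, almost every $\nu$ satisfies the hypothesis of Lemma \ref{sudakov}. Hence $\rk Z<\infty$ almost surely.

The sets $I_-$, $I_+$, $\Q\cap(-\infty,c)$ and $\Q\cap(c,\infty)$ all have the order type of $\Q$. By spreadability, $\rk Y^c$ and $\rk Z$ have the same law. As $\rk Y^c\geq\rk Z$, they are equal almost surely.
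\end{proof}

\begin{teo}\label{spread}
A function $\pp$ on $N(\infty)$ is spreadable and of positive type if and only if there is a bounded positive measure $m$ on $\mathcal S$ such that
$$\pp(u)=\int_{\mathcal S}\psi_\rho(u)\,m(d\rho).$$
In particular, $\pp$ then extends to a function of positive type on $GL(\infty,\R)$ which is invariant under conjugation by permutation matrices.
\end{teo}

\begin{proof}
The condition is clearly sufficient. For the converse, we may suppose $\pp(1)=1$, and we keep the notation above.

(a) \emph{Decomposition of $\HH$.} Enumerate the finite square submatrices of $Z$. By Lemma \ref{rank}, $\HH$ is a countable orthogonal sum of spectral subspaces of $Z$ on each of which the rank $r$ of $Z$, and the position of the first invertible $r\times r$ submatrix, are constant. Let $\HH'$ be one of them, and $Z_0=Y_{\alpha\beta}$ this submatrix, with $\alpha\subset I_-$ and $\beta\subset I_+$. The operators $\pi(\gamma_{ij}(t))$ with $i\notin I_+$ and $j\notin I_-$ commute with $Z$, so they preserve $\HH'$.

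(b) \emph{Canonical variables.} For $i\in I_0$, define on $\HH'$ a row and a column of $r$ selfadjoint operators by
$$q_i=(Y_{ib})_{b\in\beta},\qquad p_i=Z_0^{-1}\,(Y_{ai})_{a\in\alpha}.$$
All the $q_i$ commute. All the $p_i$ commute too, being functions of the commuting family $Y_{I_-,\,I_0\cup I_+}$. We have $\gamma_{ai}(s)\gamma_{jb}(t)\gamma_{ai}(-s)=\gamma_{jb}(t)\gamma_{ab}(\delta_{ij}st)$. For a row $s\in\R^\alpha$ and a column $t\in\R^\beta$, this gives
$$e^{\ii\sum s_aY_{ai}}\;e^{\ii\,t\cdot q_j}\;e^{-\ii\sum s_aY_{ai}}=e^{\ii\delta_{ij}\,sZ_0t}\,e^{\ii\,t\cdot q_j}.$$
All these operators commute with $Z$. So the identity remains true when $s$ is a step function of $Z$, and by strong limits when $s$ is a Borel function of $Z$. With $s=vZ_0^{-1}$, $v\in\R^\beta$, we get the Weyl relations
$$e^{\ii\,v\cdot p_i}\,e^{\ii\,t\cdot q_j}\,e^{-\ii\,v\cdot p_i}=e^{\ii\delta_{ij}\,v\cdot t}\,e^{\ii\,t\cdot q_j}.$$
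For a finite set $F\subset I_0$, the Stone--von Neumann theorem gives $\HH'\simeq L^2(\R^r)^{\otimes F}\otimes\HH''$, where the $q_i,p_i$, $i\in F$, become the positions and momenta of the first factor.

(c) \emph{Identification of $\pi$.} Let $i<j$ in $F$, and choose an irrational $c$ between them. On $\HH'$, the matrix $Y^c$ has rank $r$ by Lemma \ref{rank}. Its minor with rows $\alpha\cup\{i\}$ and columns $\beta\cup\{j\}$ vanishes. This means that
$$Y_{ij}=(Y_{ib})_{b\in\beta}\;Z_0^{-1}\,(Y_{aj})_{a\in\alpha}=q_i\cdot p_j .$$
By \eqref{weil}, $\pi(u)=W(u)\otimes1$ on $\HH'$ for every unitriangular matrix $u$ supported in $F$. If $\xi'$ is the component of $\xi$ in $\HH'$, we deduce
$$\langle\pi(u)\xi',\xi'\rangle=\tr\big(\rho_FW(u)\big),$$
where $\rho_F$ is the positive trace class operator on $L^2(\R^r)^{\otimes F}$ induced by $\xi'$.

(d) \emph{Product states.} The $\rho_F$ are compatible under partial traces. An increasing bijection of $\Q$ which is the identity outside $I_0$ fixes $Z$, hence $\xi'$, and relabels the pairs $(q_i,p_i)$. So $\rho_F=\rho_n$ depends only on $n=|F|$.

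Let $B_0,\dots,B_k$ be positive operators on $L^2(\R^r)$ with sum $1$. The numbers $\tr\big(\rho_n(B_{a_1}\otimes\dots\otimes B_{a_n})\big)$ define a bounded measure on sequences in $\{0,\dots,k\}$, which is invariant under passage to subsequences. By Ryll-Nardzewski's theorem they are symmetric in $a_1,\dots,a_n$. Any finite family of positive bounded operators is, after scaling, part of such a family. Hence $\rho_n$ is permutation invariant (see also \cite{CDR} for this fact).

By the Hudson--Moody theorem, $\rho_n=\int\rho^{\otimes n}\,m'(d\rho)$ for a measure $m'$ of mass $\|\xi'\|^2$. We take for $m$ the sum of the measures $m'$ over all the subspaces $\HH'$.
\end{proof}

To pass from arbitrary states to Gaussian states, we spread each basis vector over many coordinates. For $M$ even, put
$$f_i=M^{-1/2}\sum_{l=1}^M(-1)^l\,e_{(i-1)M+l},\qquad J_M(u)=1+\sum_{i<j}u_{ij}\,\langle\,\cdot\,,f_j\rangle f_i .$$
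Then $J_M$ is an endomorphism of $N(\infty)$. On each $N(n)$ it is the conjugation by an element of $K$.

\begin{pro}\label{clt}
Let $\pp$ be a spreadable function of positive type such that $\pp(u)\to\pp(1)$ when $d(u\cdot o,o)\to0$, $u\in N(\infty)$. Then there is a bounded positive measure $\mu$ on $\Omega$ such that $\pp(J_M(u))\to\pp_\mu(u)$ for all $u\in N(\infty)$.
\end{pro}

\begin{proof}
Let $\rho$ be a state with characteristic function $\chi$. An orthogonal change of variables in each group of $M$ rows shows that $\psi_\rho(J_M(u))=\psi_{\rho^{(M)}}(u)$, where $\rho^{(M)}$ is the state with characteristic function $|\chi(z/\sqrt M)|^M$. Let $\mathcal S'$ be the Borel set of states in which $q$ and $p$ have finite second moments.

If $\rho\in\mathcal S'$, the Cushen--Hudson theorem applied to $\rho^{(2)}$ shows that $\rho^{(M)}$ converges in trace norm to a centred Gaussian state. By Proposition \ref{gauss}, $\psi_\rho\circ J_M$ converges pointwise to an element $\omega_\rho$ of $\Omega$. As a pointwise limit, $\omega_\rho$ depends measurably on $\rho$.

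If $\rho\notin\mathcal S'$, we claim that $\psi_\rho(J_M(\gamma_{12}(s)))\to0$ for every $s\neq0$. By \eqref{weil} this number is $\E\,e^{\ii s\,\bar q\cdot\bar p}$, where $\bar q$ and $\bar p$ are independent and have the laws of $q$ and $p$ in $\rho^{(M)}$. Their roles are symmetric, so suppose that a coordinate $q^1$ of $q$ has infinite second moment in $\rho$. Let $\chi_1$ and $\chi_2$ be the characteristic functions of $q^1$ and of $p$ in $\rho$. Since $p$ has a density, $|\chi_2(z)|\leq\exp(-c\min(|z|^2,1))$ for some $c>0$. Hence
$$0\leq\E\,e^{\ii s\,\bar q\cdot\bar p}=\E\,|\chi_2(s\bar q/\sqrt M)|^M\leq e^{-cM}+\E\,e^{-cs^2(\bar q^1)^2}.$$
The last term is the integral of $|\chi_1(w/\sqrt M)|^M$ against a fixed Gaussian measure in $w$. Now $|\chi_1|^2$ is the characteristic function of a symmetric law with infinite second moment. By Fatou's lemma, $M(1-|\chi_1(w/\sqrt M)|^2)\to\infty$ for $w\neq0$. The claim follows.

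Let $m$ be given by Theorem \ref{spread}. By the claim,
$$\limsup_{M\to\infty}|\pp(J_M(\gamma_{12}(s)))|\leq m(\mathcal S')\qquad(s\neq0).$$
The distance from $J_M(\gamma_{12}(s))\cdot o$ to $o$ does not depend on $M$ and tends to $0$ with $s$. So $m(\mathcal S')\geq\pp(1)=m(\mathcal S)$. We take for $\mu$ the image of $m$ under $\rho\mapsto\omega_\rho$.
\end{proof}

\section{A Bochner type theorem for kernels without invariance}

We first prove existence. We need the following fixed point theorem.

\smallskip
\noindent\textbf{Gromov--Milman theorem} (\cite{GM}, see also \cite{Pes}). \emph{Every continuous action on a nonempty compact space of the group $SO(\infty)$, equipped with the Hilbert--Schmidt metric, has a fixed point.}

\begin{pro}\label{exist}
For every $\Phi\in\PP$, there is a bounded positive measure $\mu$ on $\Omega$ such that $\Phi_\mu\in\OO(\Phi)$.
\end{pro}

\begin{proof}
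(a) Let $\Psi_0\in\OO(\Phi)$ be fixed by $SO(\infty)$, and put $a_n=\diag(n,n^2,\dots,n^n)$. The kernel $\Psi_0^{a_n}$ is fixed by $a_n^{-1}SO(n)a_n$. For $i<j\leq n$, this group contains
$$a_n^{-1}\exp\big(tn^{i-j}(E_{ij}-E_{ji})\big)a_n=\exp\big(tE_{ij}-tn^{2(i-j)}E_{ji}\big),$$
which tends to $\gamma_{ij}(t)$. So a limit point $\Psi\in\OO(\Phi)$ of the $\Psi_0^{a_n}$ is fixed by $N(\infty)$. Then $\Psi(u\cdot o,v\cdot o)=\pp_1(v^{-1}u)$ for a function $\pp_1$ of positive type on $N(\infty)$.

(b) For $u\in N(n)$, put
$$\pp(u)=\lim_{i_1}\cdots\lim_{i_n}\pp_1(u[i_1,\dots,i_n]),$$
where all limits are taken along one free ultrafilter. A limit over an index which $u$ does not involve has no effect. Hence $\pp$ is well defined on $N(\infty)$ and invariant under spreading. It is of positive type. Moreover $|\pp(u)-\pp(v)|$ is bounded by the modulus of continuity of $\Phi$ at $d(u\cdot o,v\cdot o)$. So Proposition \ref{clt} applies and gives a measure $\mu$.

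(c) Let $w_1,\dots,w_l\in V$ and $\ee>0$. Conjugate them, by one element of $K$, to $u_1,\dots,u_l\in N(n)$. Choosing first $M$, and then the indices $i_1<\dots<i_{nM}$ one after the other, we can arrange that
$$\big|\pp_1\big(J_M(u_b^{-1}u_a)[i_1,\dots,i_{nM}]\big)-\pp_\mu(u_b^{-1}u_a)\big|<\ee\qquad(1\leq a,b\leq l).$$
There is $\kappa\in K$ with $J_M(u_a)[i_1,\dots,i_{nM}]=\kappa w_a\kappa^{-1}$ for all $a$. Since $\kappa^{-1}\cdot o=o$, the inequality becomes
$$\big|\Psi^\kappa(w_a\cdot o,w_b\cdot o)-\Phi_\mu(w_a\cdot o,w_b\cdot o)\big|<\ee .$$
By compactness, some element of $\OO(\Phi)$ agrees with $\Phi_\mu$ on $V\cdot o\times V\cdot o$. By Lemma \ref{dense}, it equals $\Phi_\mu$.
\end{proof}

Uniqueness comes from an inversion formula. It recovers $\pp_\mu$, and hence $\mu$, from any limit of averages of translates of $\Phi_\mu$.

\begin{pro}\label{inversion}
Let $\mu$ be a bounded positive measure on $\Omega$, $u\in N(n)$ and $\ee>0$. Put $a=\diag(\Lambda,\Lambda^2,\dots,\Lambda^n)$. For every $\Lambda$ large enough there is $M_0$ such that, for all $M\geq M_0$ and all $\Psi$ in the closed convex hull of $\OO(\Phi_\mu)$,
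$$\Big|\int_{SO(M)}\Psi(\theta au\cdot o,\;\theta a\cdot o)\,d\theta-\pp_\mu(u)\Big|\leq\ee ,$$
where $d\theta$ is the normalised Haar measure.
\end{pro}

\begin{proof}
By Lemma \ref{dense}, the $V$-invariance of $\Phi_\mu$ and its uniform continuity, the kernels $\Phi_\mu^\kappa$, $\kappa\in K$, are dense in $\OO(\Phi_\mu)$. The integral is linear and continuous in $\Psi$. So it is enough to treat $\Psi=\Phi_\mu^\kappa$, uniformly in $\kappa$.

(a) \emph{Position with respect to the chain $(H_t)$.} For $g\in G$, let $C_g(t)$ be the upper left $n\times n$ corner of the orthogonal projection onto $g^{-1}H_t$. Then $C_{wg}=C_g$ for $w\in V$. Also $C_{gp}(t)-C_g(t)\to0$ as $p\to1$, uniformly in $g$ and $t$. With $h=a^{-1}$, we have
\begin{equation}\label{mobius}
C_{ga}(t)=h\,C\big(1+(h^2-1)C\big)^{-1}h,\qquad C=C_g(t).
\end{equation}
Indeed, let $\iota$ be the inclusion of $g^{-1}H_t$ in $H$, and $B$ its composition with the projection onto $\R^n$, so that $BB^*=C$. The projection onto $hg^{-1}H_t$ is $h\iota(\iota^*h^2\iota)^{-1}\iota^*h$. Its corner is $hB(1+B^*(h^2-1)B)^{-1}B^*h$, which equals the right side of \eqref{mobius}.

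Let $\Pi_j$ be the projection of $\R^n$ onto the first $j$ coordinates. Call $g$ \emph{aligned} if there are $t_1<\dots<t_{n-1}$ with $\|C_g(t_j)-\Pi_j\|<2/\Lambda$ for all $j$.

(b) \emph{The element $\kappa\theta a$ is aligned with probability tending to $1$ as $M\to\infty$, uniformly in $\kappa$.} Put $\tau_j=\Lambda^{2j+1}/(1+\Lambda^{2j+1})$. For the scalar matrix $C=\tau_j$, the right side of \eqref{mobius} is diagonal, with entries
$$\frac{\Lambda^{2j+1-2i}}{1+\Lambda^{2j+1-2i}}\qquad(1\leq i\leq n).$$
It is therefore within $1/\Lambda$ of $\Pi_j$.

Let $B(t)$ be the $M\times M$ corner of the projection onto $\kappa^{-1}H_t$. Its trace increases continuously from $0$ to $M$, so we can choose $t_j$ with $\tr B(t_j)=\tau_jM$. The entries of $C_{\kappa\theta}(t_j)$ are $\langle B(t_j)\theta e_i,\theta e_l\rangle$. Since $0\leq B(t_j)\leq1$, they have mean $\tau_j\delta_{il}$ and variance at most $2/M$, for $M\geq3$. The assertion follows from Chebyshev's inequality and the continuity of \eqref{mobius} in $C$.

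(c) \emph{For $\Lambda$ large, every aligned $g$ satisfies $|\Phi_\mu(gu\cdot o,g\cdot o)-\pp_\mu(u)|\leq\ee/2$.} Write $g=w\kappa'p$ as in Lemma \ref{dense}. For $p$ close enough to $1$, the element $\kappa'$ is aligned by (a), and replacing $g$ by $\kappa'$ changes the value of the kernel arbitrarily little. So we may suppose $g\in K$.

Put $t_0=0$ and $t_n=1$. The $i$-th diagonal entry of $C_g(t)$ is $\int_0^t(ge_i)^2$. Hence the integral of $(ge_i)^2$ outside $[t_{i-1},t_i]$ is less than $4/\Lambda$. Let $f_i'$ be the normalised restriction of $ge_i$ to this interval. Then $\|f_i'-ge_i\|=O(\Lambda^{-1/2})$. The operator
$$u'=1+\sum_{i<j}u_{ij}\,\langle\,\cdot\,,f_j'\rangle f_i'$$
belongs to $V$ and is conjugate to $u$ under $K$. So $\Phi_\mu(u'\cdot o,o)=\pp_\mu(u)$. Moreover $\|u'^{-1}gug^{-1}-1\|_2=O(\Lambda^{-1/2})$, with a constant depending only on $u$. Thus $d(gu\cdot o,u'\cdot o)=O(\Lambda^{-1/2})$, while $g\cdot o=o$. The uniform continuity of $\Phi_\mu$ gives (c).

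As $\Phi_\mu$ is bounded, (b) and (c) prove the proposition.
\end{proof}

We can now state the main result.

\begin{teo}\label{main}
{\rm(i)} Let $\Phi$ be a bounded uniformly continuous kernel of positive type on $X$. There exist a sequence $g_m\in GL(\infty,\R)$ and a bounded positive measure $\mu$ on $\Omega$ such that, uniformly on compact subsets of $X\times X$,
$$\lim_{m\to\infty}\Phi(g_m\cdot x,\,g_m\cdot y)=\int_\Omega\Phi_\omega(x,y)\,\mu(d\omega).$$

{\rm(ii)} The map $\mu\mapsto\OO(\Phi_\mu)$ is a bijection from the bounded positive measures on $\Omega$ onto the minimal orbit closures in $\PP$. The closed convex hulls of these sets are pairwise disjoint.

{\rm(iii)} The invariant kernels in $\PP$ are the $\Phi_\mu$ with $\mu$ carried by $\Omega_0$. For every other $\mu$, the closed convex hull of $\OO(\Phi_\mu)$ contains no invariant kernel.
\end{teo}

\begin{proof}
(i) This is Proposition \ref{exist}, since $\OO(\Phi)$ is metrisable and $GL(\infty,\R)$ is dense in $G$.

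(ii) Suppose that $\Psi$ lies in the closed convex hulls of both $\OO(\Phi_\mu)$ and $\OO(\Phi_{\mu'})$. Proposition \ref{inversion}, applied to $\mu$ and $\mu'$ with the same $\Lambda$ and $M$, gives $\pp_\mu=\pp_{\mu'}$ on $N(\infty)$. By Proposition \ref{kernels}, $\mu=\mu'$. This proves disjointness and injectivity.

If $\Psi\in\OO(\Phi_\mu)$, then $\OO(\Psi)$ contains some $\Phi_{\mu'}$ by (i), and $\mu'=\mu$ by disjointness. So $\OO(\Psi)=\OO(\Phi_\mu)$, and $\OO(\Phi_\mu)$ is minimal. Conversely, a minimal orbit closure contains some $\Phi_\mu$, so it equals $\OO(\Phi_\mu)$.

(iii) An invariant kernel is the only point of its orbit closure. By (i) and Proposition \ref{invariant}, it equals $\Phi_{\mu'}$ with $\mu'$ carried by $\Omega_0$, and all such kernels are invariant. The last assertion follows from the disjointness in (ii).
\end{proof}

The first sentence of (iii) is the known invariant Bochner theorem for this pair, restricted to functions continuous in the Hilbert--Schmidt topology.

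For the applications, let $\Theta$ be the invariant kernel \eqref{sph} with $r=1$ and $S=0$. If $e^{2\lambda_l}$ are the eigenvalues of $y^{-1}x$, then
$$\Theta(x,y)=\prod_l(\cosh\lambda_l)^{-1/2},\qquad d(x,y)^2=4\sum_l\lambda_l^2 .$$
Let $x_s=w_s\cdot o$, where $w_s\in V$ is conjugate under $K$ to $\gamma_{12}(s)$. The singular values of $\gamma_{12}(s)$ are $e^{\pm\lambda}$ with $2\sinh\lambda=s$. Therefore
$$d(x_s,o)^2\leq2s^2,\qquad\Theta(x_s,o)=(1+s^2/4)^{-1/2},\qquad\Phi_\mu(x_s,o)=\pp_\mu(\gamma_{12}(s)).$$
The first corollary is a sharp analogue, without invariance, of the boundedness theorem of \cite{Ra2}.

\begin{cor}
Let $F$ be a $1$-Lipschitz map from $X$ to a Hilbert space, $C\subset X$ a compact set, and $\ee>0$. There is $g\in G$ such that $F(g\cdot C)$ is contained in a ball of radius $2\sqrt2+\ee$. The constant $2\sqrt2$ cannot be lowered.
\end{cor}

\begin{proof}
We may suppose $C$ finite. For $\tau>0$, the kernel $\Phi(x,y)=\exp(-\tau\|F(x)-F(y)\|^2)$ belongs to $\PP$. Let $\Phi_\mu\in\OO(\Phi)$. Then $\mu$ is a probability measure and $1-\Phi_\mu\leq\tau d^2$. By \eqref{root},
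$$\mu(\Omega\setminus\{1\})\,\big(1-(1+s^2/4)^{-1/2}\big)\leq1-\Phi_\mu(x_s,o)\leq2\tau s^2 .$$
Letting $s\to0$, we get $\mu(\Omega\setminus\{1\})\leq16\tau$. The kernel $\Phi_\mu-\mu(\{1\})$ is of positive type. Hence, for every probability vector $(c_x)_{x\in C}$,
$$\sum_{x,y}c_xc_y\big(1-\Phi_\mu(x,y)\big)\leq16\tau .$$
Choose $g$ with $|\Phi^g-\Phi_\mu|\leq\tau^2$ on $C\times C$. Let $\Delta$ be the diameter of $C$. From $1-e^{-z}\geq z-z^2$ we obtain
$$\sum_{x,y}c_xc_y\,\|F(g\cdot x)-F(g\cdot y)\|^2\leq16+\tau(1+\Delta^4).$$
The centre of the smallest ball containing $F(g\cdot C)$ is a convex combination of points of this set lying on its boundary. For these weights the left side is twice the square of the radius. It remains to take $\tau$ small.

For optimality, write $\Theta(x,y)=\langle\eta_x,\eta_y\rangle$ with unit vectors $\eta_x$. Then
$$\|\eta_x-\eta_y\|^2=2-2\Theta(x,y)\leq\sum_l\log\cosh\lambda_l\leq\tfrac18\,d(x,y)^2 .$$
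So $F(x)=2\sqrt2\,\eta_x$ is $1$-Lipschitz. Let $C$ consist of $k$ points far from each other. For every $g$, the vectors $\eta_{g\cdot x}$, $x\in C$, have the same Gram matrix, which is close to the identity. The smallest ball containing $F(g\cdot C)$ thus has radius as close as we wish to $2\sqrt2\,(1-1/k)^{1/2}$.
\end{proof}

By the description of the Wallach set (cf. \cite{FK}), the invariant kernel $\Theta^\beta$ is of positive type on $X$ only when $\beta$ is a nonnegative integer. This restriction does not depend on invariance.

\begin{cor}
Let $\Phi\in\PP$ satisfy $\Phi(x,x)=1$ for all $x$. Suppose that $\log|\Phi(x,y)|/\log\Theta(x,y)$ tends to $\beta\in[0,\infty]$, uniformly as $d(x,y)\to\infty$. Then $\beta$ is finite, and it is an integer.
\end{cor}

\begin{proof}
The hypothesis is a family of bounds on $|\Phi|$ by powers of $\Theta$ at large distances. These bounds pass to any $\Phi_\mu\in\OO(\Phi)$, and $\mu$ is a probability measure. Let $r_0$ be the least value of $r$ to which $\mu$ gives positive mass. By \eqref{root}, $s^{r_0}\omega(\gamma_{12}(s))\leq2^{r_0}$ almost everywhere. By dominated convergence,
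$$\lim_{s\to\infty}s^{r_0}\,\Phi_\mu(x_s,o)=\int_{\{r=r_0\}}(\det R)^{-1/2}\,d\mu\in(0,\infty).$$
Since $\Theta(x_s,o)\sim2/s$, we get $\beta=r_0$.
\end{proof}

\section{Remarks and open questions}

(1) The measure in Theorem \ref{main} (i) is unique exactly when $\OO(\Phi)$ contains only one minimal orbit closure. This can fail. For $f(x)=\sin\sqrt{d(x,o)}$, every constant in $[0,1]$ is a limit of translates of $f(x)f(y)$. So (ii) is the appropriate form of uniqueness.

(2) Uniform continuity is what makes $\OO(\Phi)$ compact. It is automatic for continuous invariant kernels of positive type.

(3) We have treated the pair $(GL(\infty,\R),O(\infty))$ only. We expect similar theorems, with suitable families of Gaussian states, for the other noncompact classical pairs of infinite rank, but we have not proved them.

(4) The proof of existence gives no bound on the dimension. Given a compact subset of $GL(n,\R)/O(n)$, a modulus of continuity and an error $\ee$, how large must $N$ be for a suitable translate to exist in $GL(N,\R)/O(N)$?

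\begin{thebibliography}{99}

\bibitem{BDLR} S.~Becker, N.~Datta, L.~Lami, C.~Rouz\'e, \emph{Convergence rates for the quantum central limit theorem}, Comm. Math. Phys. 383 (2021), 223--279; arXiv:1912.06129.

\bibitem{CDR} V.~Crismale, S.~Del Vecchio, S.~Rossi, \emph{On distributional symmetries on the CAR algebra}, arXiv:2209.05431.

\bibitem{CH} C.~D.~Cushen, R.~L.~Hudson, \emph{A quantum-mechanical central limit theorem}, J. Appl. Probab. 8 (1971), 454--469.

\bibitem{FK} J.~Faraut, A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{GK} I.~Gohberg, M.~Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.

\bibitem{GM} M.~Gromov, V.~Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.

\bibitem{GJT} Y.~Guivarc'h, L.~Ji, J.~C.~Taylor, \emph{Compactifications of Symmetric Spaces}, Birkh\"auser, 1998.

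\bibitem{Hol} A.~S.~Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory}, North-Holland, 1982.

\bibitem{How} R.~Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in Harmonic Analysis and Group Representations, Liguori, 1982, 223--331.

\bibitem{HM} R.~L.~Hudson, G.~R.~Moody, \emph{Locally normal symmetric states and an analogue of de Finetti's theorem}, Z. Wahrsch. Verw. Gebiete 33 (1976), 343--351.

\bibitem{Kal} O.~Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem{Lar} G.~Larotonda, \emph{Nonpositive curvature: a geometrical approach to Hilbert--Schmidt operators}, Differential Geom. Appl. 25 (2007), 679--700.

\bibitem{Nes} N.~I.~Nessonov, \emph{A complete classification of the representations of $GL(\infty)$ containing the identity representation of the unitary subgroup}, Mat. Sb. 130 (1986), 131--150.

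\bibitem{Ols} G.~Olshanski, \emph{Unitary representations of infinite dimensional pairs $(G,K)$ and the formalism of R.~Howe}, in Representation of Lie Groups and Related Topics, Gordon and Breach, 1990, 269--463.

\bibitem{Pes} V.~Pestov, \emph{Ramsey--Milman phenomenon, Urysohn metric spaces, and extremely amenable groups}, Israel J. Math. 127 (2002), 317--357.

\bibitem{Pic} D.~Pickrell, \emph{Separable representations for automorphism groups of infinite symmetric spaces}, J. Funct. Anal. 90 (1990), 1--26.

\bibitem{Ra1} M.~Rabaoui, \emph{A Bochner type theorem for inductive limits of Gelfand pairs}, Ann. Inst. Fourier 58 (2008), 1551--1573; arXiv:math/0701501.

\bibitem{Ra2} M.~Rabaoui, \emph{On functions of negative type on the Olshanski spherical pair $(SL(\infty),SU(\infty))$}, arXiv:1606.09359.

\end{thebibliography}

\end{document}
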